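\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prp}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\def\Aa{\mathcal{A}}
\def\Bb{\mathcal{B}}
\def\Ee{\mathcal{E}}
\def\Ff{\mathcal{F}}
\def\Ll{\mathcal{L}}
\def\Mm{\mathcal{M}}
\def\Nn{\mathcal{N}}
\def\Qq{\mathcal{Q}}
\def\Vv{\mathcal{V}}
\def\Mod{\mathrm{Mod}}
\def\Str{\mathrm{Str}}
\def\Sets{\mathrm{Sets}}
\def\Ord{\mathrm{Ord}}
\def\op{\mathrm{op}}
\newcommand{\PSh}[1]{\widehat{#1}}

\begin{document}
\title[The monad/theory correspondence beyond presentability]{The monad/theory correspondence beyond locally presentable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


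\subjclass{Primary 18C10, 18C15; Secondary 18C35, 03E55}
\keywords{Monad, theory, arity, nerve theorem, density, weak Vop\v{e}nka principle}

\begin{abstract}Bourke and Garner enlarged the monad/theory correspondence of Berger, Melli\`es and Weber to an equivalence between all theories and all monads satisfying the nerve theorem, provided the base category is locally presentable. We show that this equivalence holds for every cocomplete category with a dense generator if and only if the weak Vop\v{e}nka principle holds. The cocompleteness of the categories of algebras of monads with arities is equivalent to the same principle. Under it, we determine all idempotent-complete categories with arities on which every pretheory has free models.\end{abstract}

\maketitle

\section*{Introduction.}

By the work of Lawvere \cite{La} and Linton \cite{Li}, a variety of algebras may be described either by a finitary monad on sets or by an algebraic theory. Berger, Melli\`es and Weber \cite{BMW}, building on \cite{We}, replaced the pair formed by sets and finite sets with any category $\Ee$ and any dense generator $\Aa$. Their nerve theorem \cite[1.10]{BMW} identifies the algebras of a \emph{monad with arities} $\Aa$ with the models of a theory $\Theta_T$, and $T\mapsto\Theta_T$ is an equivalence between such monads and the \emph{theories with arities} $\Aa$, cf. \cite[3.4]{BMW}.

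Both classes can be enlarged. Bourke and Garner \cite{BG} call a monad \emph{nervous} if it satisfies the conclusion of the nerve theorem. They call any identity-on-objects functor $\Aa\to\Theta$ a \emph{pretheory}, and a \emph{theory} if its representable presheaves are models. For \emph{locally presentable} $\Ee$ they prove that nervous monads are equivalent to theories, and that no larger equivalence arises from these constructions. We refer to this as the \emph{full correspondence}. Lucyshyn-Wright and Parker \cite{LP} observed that it only requires every theory to have free models. They call $\Aa$ \emph{amenable} in this case, and \emph{strongly amenable} if every pretheory has free models, and they verify these properties for further classes of examples, notably enriched ones. Arkor and McDermott \cite{AM} identify the models of a theory with the algebras of a relative monad over any $\Ee$; to obtain from it an actual monad they again use local presentability.

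This leaves the question of whether the full correspondence holds for \emph{every} cocomplete category with a dense generator, which is the original setting of \cite{We}. Under Vop\v{e}nka's principle such a category is locally presentable \cite{RTA}, so that the answer is then affirmative, cf. \cite{BG}. We determine exactly what is needed (cf. Theorem \ref{thm:main}):

\begin{quote}\emph{The full correspondence holds for all cocomplete categories with a dense generator if and only if the weak Vop\v{e}nka principle holds.}\end{quote}

\noindent By Wilson \cite{Wi1,Wi2}, this principle is strictly weaker than Vop\v{e}nka's, and equivalent to ``$\Ord$ is Woodin''. It implies the existence of measurable cardinals, so the full correspondence fails in G\"odel's constructible universe. The sufficiency of the principle is a short application of a theorem of Ad\'amek, Rosick\'y and Trnkov\'a \cite{ART}. Most of our work goes into its necessity, and into the necessity of the hypothesis on colimits. The text has four sections.\vspace{1ex}

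Section 1 recalls, with proofs, the formal part of \cite{BG,LP}.

Section 2 deals with the existence of free models. Under the weak Vop\v{e}nka principle, they exist for all pretheories as soon as $\Ee$ is complete or has non-empty colimits (cf. Theorem \ref{thm:wvp}). Conversely, if they exist and idempotents split in $\Ee$, then $\Ee$ has non-empty colimits (cf. Theorem \ref{thm:necessity}). Theorem \ref{thm:bounded} extends the full correspondence, without any large cardinal, to categories satisfying a boundedness condition.

Section 3 starts from a counterexample to the principle and builds two reflective categories of relational structures whose intersection is not reflective. This phenomenon, and its connection with Vop\v{e}nka-type principles, are due to Ad\'amek, Rosick\'y and Trnkov\'a, cf. \cite{AR0,ART,TAR}. We need a version in which both categories share a finite dense generator and in which the obstruction is explicit, and we give a direct construction.

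Section 4 derives from it a \emph{finite} theory which does not come from a nervous monad, two nervous monads without coproduct, and a monad without nervous coreflection. It also produces a monad \emph{with arities} on a cocomplete category whose algebras do not have pushouts. For arbitrary monads such behaviour has been known since Ad\'amek \cite{Ad}; for monads with arities it occurs precisely when the weak Vop\v{e}nka principle fails.\vspace{1ex}

\emph{Notation and terminology:} We work in G\"odel-Bernays set theory with global choice. Categories are locally small, and limits and colimits are small. A colimit is \emph{non-empty} if its indexing category is. We write $\PSh\Aa$ for presheaves on $\Aa$, and $j_!$ for the left adjoint of the restriction functor $j^*$. The category of algebras of a monad $T$ on $\Ee$ is $\Ee^T$, with free functor $F$.

\section{Pretheories and nervous monads.}

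\subsection{Categories with arities}
A \emph{category with arities} $(\Ee,\Aa)$ is a category $\Ee$ with a small full subcategory $\Aa$ whose nerve functor $\nu:\Ee\to\PSh\Aa$, $\nu X=\Ee(-,X)|_\Aa$, is fully faithful. We say that $\Aa$ is a \emph{dense generator}, that its objects are the \emph{arities}, and that the presheaves in the essential image of $\nu$ are \emph{nerves}. The functor $\nu$ takes the canonical cocones $(A\to X)_{\Aa/X}$ to colimit-cocones. A monad $T$ \emph{has arities} $\Aa$ if $\nu T$ does so as well.

\begin{dfn}[cf. \cite{BG}]A \emph{pretheory} on $(\Ee,\Aa)$ is an identity-on-objects functor $j:\Aa\to\Theta$. Morphisms of pretheories are functors under $\Aa$.

A \emph{model} is an object $X$ of $\Ee$ together with a presheaf $M$ on $\Theta$ such that $j^*M=\nu X$. Morphisms of models are those $f$ in $\Ee$ for which $\nu f$ is a map of presheaves on $\Theta$. We say that $\Theta$ \emph{has free models} if the forgetful functor $U_\Theta:\Mod_\Theta\to\Ee$ has a left adjoint.

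A \emph{theory} is a pretheory such that $j^*\Theta(-,A)$ is a nerve for each arity $A$.\end{dfn}

A model thus carries an operation $t_X:\Ee(A,X)\to\Ee(B,X)$ for each $t:B\to A$ in $\Theta$. By transport of structure, $\Mod_\Theta$ is equivalent to the full subcategory of $\PSh\Theta$ on those $M$ for which $j^*M$ is a nerve; the latter is the category of models used in \cite{BMW}. A morphism $\theta:\Theta\to\Theta'$ induces $\theta^*:\Mod_{\Theta'}\to\Mod_\Theta$ over $\Ee$.

Each monad $S$ on $\Ee$ gives a theory $\Theta_S$ with $\Theta_S(B,A)=\Ee^S(FB,FA)\cong\Ee(B,SA)$, and a comparison functor $K_S:\Ee^S\to\Mod_{\Theta_S}$ over $\Ee$. The monad is \emph{nervous} if $K_S$ is an equivalence. It is then an isomorphism, since both forgetful functors lift isomorphisms uniquely. In this language, the nerve theorem \cite[1.10]{BMW} says that \emph{monads with arities are nervous}.

\subsection{Adjoining operations}\label{sct:adjoin}
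Let $\Theta$ be a pretheory, $A$ an arity and $W$ a presheaf on $\Aa$. We write $\Theta[A,W]$ for the pretheory obtained by freely adjoining a morphism $[w]:B\to A$ for each $w\in W(B)$, subject to the relations $[w]\circ j(f)=[W(f)(w)]$. Its models are the $\Theta$-models $X$ equipped with a function
$$\Ee(A,X)\to\PSh\Aa(W,\nu X),\quad a\mapsto\hat a.$$
Its morphisms of models are the morphisms $f$ of $\Theta$-models with $\widehat{fa}=\nu f\circ\hat a$ for all $a$.

\begin{prp}[cf. \cite{BG,LP}]\label{prp:formal}Let $\Theta$ be a pretheory with free models, and let $T_\Theta$ be the induced monad on $\Ee$.
\begin{itemize}
\item[(a)]$\Mod_\Theta$ is isomorphic to $\Ee^{T_\Theta}$ over $\Ee$.
\item[(b)]Monad morphisms $T_\Theta\Rightarrow S$ correspond naturally to morphisms $\Theta\to\Theta_S$.
\item[(c)]$T_\Theta$ is nervous.
\item[(d)]If $\Theta$ is a theory, the unit $u:\Theta\to\Theta_{T_\Theta}$ is invertible.
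\end{itemize}
If $S$ is a nervous monad, then $\Theta_S$ has free models and the counit $T_{\Theta_S}\Rightarrow S$ is invertible.\end{prp}

\begin{proof}(a) The functor $U_\Theta$ is the pullback of $j^*$ along $\nu$. Since $j^*$ creates colimits and $\nu$ preserves split coequalisers, Beck's theorem applies.

(b) By (a), monad morphisms $T_\Theta\Rightarrow S$ correspond to functors $\Ee^S\to\Mod_\Theta$ over $\Ee$. Such a functor assigns to each $t:B\to A$ in $\Theta$ an operation $\Ee^S(FA,-)\Rightarrow\Ee^S(FB,-)$, functorially in $t$ and extending the action of $\Aa$. By the Yoneda lemma this is a morphism $\theta:\Theta\to\Theta_S$, and the functor is $\theta^*K_S$.

(c) Put $T=T_\Theta$ and identify $\Ee^T$ with $\Mod_\Theta$, so that $u^*K_T$ is the identity. Let $X$ be a $\Theta_T$-model and $a:A\to X$. The Yoneda lemma gives a morphism of $\Theta_T$-models $f:K_T(FA)\to X$ extending $a$, and $t_X(a)=ft$ for all $t\in\Theta_T(B,A)\cong\Ee(B,TA)$. Applying $u^*$ shows that $f$ is the unique map of $T$-algebras $FA\to u^*X$ extending $a$. Hence $u^*X$ determines the operations of $X$, i.e. $u^*$ is injective on objects. It is also faithful, and $u^*K_Tu^*=u^*$, so $K_Tu^*$ is the identity.

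(d) If $\Theta$ is a theory, the Yoneda lemma shows that $\Theta(-,A)$ is the free model on $A$, and then that $u$ is fully faithful.

The last assertion holds because the counit corresponds to the functor $K_S$.\end{proof}

\begin{cor}\label{cor:formal}Assume that every pretheory on $(\Ee,\Aa)$ has free models. Then:
\begin{itemize}
\item[(a)]$S\mapsto\Theta_S$ is an equivalence between nervous monads and theories, under which algebras correspond to models;
\item[(b)]nervous monads are coreflective among all monads on $\Ee$;
\item[(c)]each small diagram of nervous monads has a colimit among all monads, and this colimit is nervous.
\end{itemize}\end{cor}

\begin{proof}By Proposition \ref{prp:formal}, $\Theta\mapsto T_\Theta$ is left adjoint to $S\mapsto\Theta_S$. The left adjoint takes values in nervous monads, where the counit is invertible, and the right adjoint takes values in theories, where the unit is invertible. This gives (a) and (b). For (c), pretheories have colimits, computed in small categories under $\Aa$, and the left adjoint preserves them.\end{proof}

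\section{Existence of free models.}

\subsection{The weak Vop\v{e}nka principle}\label{sct:wvp}
A \emph{graph} is a set with a binary relation. The \emph{weak Vop\v{e}nka principle} (WVP) states that there is no sequence of graphs $(G_\alpha)_{\alpha\in\Ord}$ such that
\begin{equation}\label{eq:sequence}
\text{there is exactly one homomorphism $G_\beta\to G_\alpha$ if $\alpha\leq\beta$, and none if $\alpha>\beta$.}
\end{equation}
We use the following theorem of Ad\'amek-Rosick\'y-Trnkov\'a \cite{ART}, cf. also \cite[Chapter 6]{AR}: \emph{under WVP, every full replete subcategory of a locally presentable category which is closed under limits is reflective.}

Vop\v{e}nka's principle implies WVP. It is equivalent to the statement that every cocomplete category with a dense generator is locally presentable \cite{RTA}. Wilson \cite{Wi1} obtains from a supercompact cardinal a universe in which WVP holds and Vop\v{e}nka's principle fails. In such a universe the next theorem applies to cocomplete categories which are not locally presentable.

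\begin{thm}\label{thm:wvp}Assume WVP, and let $(\Ee,\Aa)$ be a category with arities such that $\Ee$ is complete or has non-empty colimits. Then every pretheory $\Theta$ has free models. If $\Ee$ is complete or cocomplete, then $\Mod_\Theta$ is complete and cocomplete.\end{thm}

\begin{proof}Let $\Nn\subset\PSh\Aa$ be the full subcategory of nerves. Put $\Nn'=\Nn$ if $\Ee$ is complete or cocomplete, and $\Nn'=\Nn\cup\{\emptyset\}$ otherwise. We claim that $\Nn'$ is closed under limits. If $\Ee$ is complete this holds because $\nu$ preserves limits.

In the other cases $\Nn'$ is reflective. Indeed, for a non-empty presheaf $W$, let $LW$ be the colimit in $\Ee$ of the diagram of arities indexed by the elements of $W$. Then $\Ee(LW,Y)\cong\PSh\Aa(W,\nu Y)$, and neither $W$ nor $\nu LW$ maps to $\emptyset$, so $W\to\nu LW$ is a reflection. The empty presheaf reflects to the nerve of an initial object if $\Ee$ is cocomplete, and to itself otherwise.

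It follows that $\Mm=\{M\in\PSh\Theta\mid j^*M\in\Nn'\}$ is closed under limits. By WVP it has a reflector $R$. For $X$ in $\Ee$ and $M$ in $\Mm$ we have
$$\PSh\Theta(Rj_!\nu X,M)\cong\PSh\Aa(\nu X,j^*M),$$
so $Rj_!\nu X$ is the free model on $X$ provided its restriction to $\Aa$ is a nerve. This is clear if $\Nn'=\Nn$. Otherwise $\emptyset$ is not a nerve, so $\nu X$ is non-empty; as $\nu X$ maps to $j^*Rj_!\nu X$, the latter is non-empty and hence lies in $\Nn$.

Finally, if $\Nn'=\Nn$ then $\Mod_\Theta\simeq\Mm$ is reflective in $\PSh\Theta$.\end{proof}

The hypothesis on colimits cannot be weakened, as long as idempotents split. This does not depend on WVP.

\begin{thm}\label{thm:necessity}Let $(\Ee,\Aa)$ be a category with arities such that idempotents split in $\Ee$. If every pretheory has free models, then $\Ee$ has non-empty colimits.\end{thm}

\begin{proof}We first show that $\PSh\Aa(W,\nu-)$ is representable for each non-empty presheaf $W$. Choose an arity $A$ and an element $w_0\in W(A)$. Consider the pretheory $\Aa[A,W]$ obtained as in Section \ref{sct:adjoin} from the identity functor of $\Aa$. Let $P$ be its free model on $A$, with unit $\eta:A\to P$, so that $\hat\eta:W\to\nu P$.

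Each $v:W\to\nu Y$ turns $Y$ into a model $Y_v$, by putting $\hat a=v$ for all $a:A\to Y$. Let $v^\sharp:P\to Y_v$ be the unique morphism of models with $v^\sharp\eta=v(w_0)$. Since it is a morphism of models,
$$\nu(v^\sharp)\circ\hat\eta=\widehat{v^\sharp\eta}=v.$$
Any $g:Y\to Y'$ is a morphism of models $Y_v\to Y'_{\nu g\circ v}$, whence $(\nu g\circ v)^\sharp=gv^\sharp$ by uniqueness. Thus $v\mapsto v^\sharp$ and $f\mapsto\nu f\circ\hat\eta$ exhibit $\PSh\Aa(W,\nu-)$ as a natural retract of $\Ee(P,-)$. Splitting the resulting idempotent of $P$ gives a representing object.

Now let $(X_i)$ be a non-empty diagram in $\Ee$, and let $W$ be the colimit of the $\nu X_i$. Then $\PSh\Aa(W,\nu Y)$ is the set of cocones with vertex $Y$. If $W$ is non-empty we are done. If $W$ is empty, so is each $\nu X_i$; then each $X_i$ is initial, and is a colimit of the diagram.\end{proof}

\begin{cor}\label{cor:classification}Assume WVP, and let $(\Ee,\Aa)$ be a category with arities such that idempotents split in $\Ee$. Then every pretheory has free models if and only if $\Ee$ has non-empty colimits. In particular, this property does not depend on $\Aa$.\qed\end{cor}

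Here one cannot replace pretheories with theories: if $\Ee$ is any small category and $\Aa=\Ee$, every theory has free models, namely its representable presheaves.

\subsection{Bounded arities}
For many categories no large cardinal is needed. Let $\Ee$ be cocomplete, with a factorisation system $(\mathfrak E,\mathfrak M)$ in which $\mathfrak M$ consists of monomorphisms. An object $Z$ is the \emph{union} of $\mathfrak M$-subobjects $Z_\alpha$ if $\coprod Z_\alpha\to Z$ belongs to $\mathfrak E$. We call $\Aa$ \emph{bounded} if there is a regular cardinal $\lambda$ such that each map from an arity to the union of an increasing $\lambda$-chain of $\mathfrak M$-subobjects factors through a member of the chain.

The proof below is the classical argument of Freyd-Kelly \cite{FK}. Comparable results of \cite[Theorem 2.2]{LP} assume, in the unenriched case, that $\Aa$ lies in an eleutheric subcategory or that $\Ee$ is locally presentable.

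\begin{thm}\label{thm:bounded}Let $(\Ee,\Aa)$ be a cocomplete category with arities, with a factorisation system as above. If $\Aa$ is bounded and each object has only a set of $\mathfrak E$-quotients, then every pretheory has free models.\end{thm}

\begin{proof}The nerves are reflective in $\PSh\Aa$, hence closed under limits. Therefore $\Mod_\Theta$ is complete and $U_\Theta$ preserves limits. By the adjoint functor theorem it suffices to find a solution set for each object $X$.

Let $f:X\to Y$ be a map to a model. Define $\mathfrak M$-subobjects $m_\alpha:Y_\alpha\to Y$ for $\alpha\leq\lambda$ as follows. Let $Y_0$ be the image of $f$. Let $Y_{\alpha+1}$ be the image of
$$Y_\alpha+\coprod_{t:B\to A,\ a:A\to Y_\alpha}B\longrightarrow Y,$$
where $t$ runs through the morphisms of $\Theta$ and the components are $m_\alpha$ and $t_Y(m_\alpha a)$. At limit ordinals take unions. Each $a:A\to Y_\lambda$ factors through some $Y_\alpha$ with $\alpha<\lambda$, so $t_Y(m_\lambda a)$ factors through $Y_\lambda$. As $m_\lambda$ is a monomorphism, $Y_\lambda$ is a submodel of $Y$, and $f$ factors through it.

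Each $Y_\alpha$ is an $\mathfrak E$-quotient of an object determined up to isomorphism by $X$, $\Theta$ and the isomorphism types of the earlier $Y_\beta$. By induction, $Y_\lambda$ lies in a set of isomorphism types independent of $Y$ and $f$. Since an object carries only a set of model structures and of maps from $X$, we have a solution set.\end{proof}

The theorem applies to any dense generator of a locally presentable category, with $\mathfrak M$ the monomorphisms. It also applies to a class of relational structures closed under products and substructures, if the arities are finite structures: take surjections, embeddings of induced substructures, and $\lambda=\omega$. Such a class need not be locally presentable, cf. Remark \ref{rmk:not-presentable}.

\begin{rmk}Theorem \ref{thm:wvp} extends to categories enriched in a locally presentable symmetric monoidal closed category $\Vv$. Let $\Ee$ be a complete or cocomplete $\Vv$-category with a small dense full subcategory. The models of a pretheory $\Theta$ are then closed under conical limits and cotensors in $[\Theta^\op,\Vv]$, whose underlying category is locally presentable. WVP provides an ordinary reflection, which is enriched because of the closure under cotensors. So free models exist, and \cite[Theorem 2.1]{LP} gives the enriched correspondence.\end{rmk}

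\section{Structures and their heights.}

Throughout this section we assume that WVP \emph{fails}, and fix graphs $(G_\alpha)_{\alpha\in\Ord}$ satisfying (\ref{eq:sequence}). Each $G_\alpha$ is non-empty, since it does not map to $G_{\alpha+1}$.

\subsection{Two sequences of structures}
A \emph{structure} is a set with three arbitrary binary relations $\rho$, $\approx$ and $\prec$. Structures and homomorphisms form a category $\Str$, with initial object the empty structure $0$. Let $\Bb$ be the full subcategory on the following four objects: the point $\bullet$ with empty relations and, for each of the three relation symbols, the two-point structure $\{x,y\}$ whose only related pair is $(x,y)$, related by that symbol. The $\Bb$-nerve of a structure lists its points and its related pairs. Hence the finite category $\Bb$ is a dense generator of each full subcategory of $\Str$ containing it.

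For an ordinal $\gamma$, let $H_\gamma$ be the disjoint union of the $G_\beta$ for $\beta<\gamma$, which we call its \emph{blocks}. The relation $\rho$ is the union of the graph relations. We put $x\approx y$ if $x$ and $y$ lie in the same block, and $x\prec y$ if the block of $x$ comes strictly before that of $y$. Thus $H_0=0$, each $H_\gamma$ is an induced substructure of the later ones, and $H_\gamma=\bigcup_{\beta<\gamma}H_\beta$ for limit ordinals $\gamma$.

Let $Y_\alpha$ be obtained from $H_{\alpha+1}$ by putting in addition $x\prec y$ for all $x,y$ in the last block $G_\alpha$.

\begin{lma}\label{lma:Y}For all $\gamma$ and $\alpha$ there is exactly one homomorphism $H_\gamma\to Y_\alpha$. For $\gamma\leq\alpha$ it is the inclusion.\end{lma}

\begin{proof}A function preserves $\approx$ and $\rho$ if and only if it maps each block $G_\beta$ into a single block $G_{\varphi(\beta)}$ by a graph homomorphism. By (\ref{eq:sequence}), such functions correspond bijectively to the maps $\varphi:\gamma\to\alpha+1$ with $\varphi(\beta)\leq\beta$. The relation $\prec$ is preserved if and only if $\beta'<\beta$ implies $\varphi(\beta')<\varphi(\beta)$ or $\varphi(\beta')=\varphi(\beta)=\alpha$. By induction on $\beta$ these conditions force $\varphi(\beta)=\min(\beta,\alpha)$, and this map satisfies them.\end{proof}

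\subsection{Heights}\label{sct:height}
Let $\Qq\subset\Str$ consist of the structures which receive at most one homomorphism from each $H_\gamma$. It is closed under products and substructures, hence reflective in $\Str$ with surjective units.

For $X$ in $\Qq$, the ordinals $\gamma$ such that $H_\gamma$ maps to $X$ form an initial segment containing $0$. If this segment contains all predecessors of a limit ordinal, it contains the limit ordinal, since the homomorphisms are compatible by uniqueness. So either it has a largest element $h(X)$, or it is all of $\Ord$, in which case we put $h(X)=\infty$. We call $h(X)$ the \emph{height} of $X$. If there is a homomorphism $X\to X'$ in $\Qq$, then $h(X)\leq h(X')$.

By Lemma \ref{lma:Y}, the $Y_\alpha$ belong to $\Qq$ and have infinite height, as does the terminal structure. A structure which receives no homomorphism from $H_1$ belongs to $\Qq$ and has height $0$. Since $H_1$ is non-empty and $\approx$ is total on it, this applies to $0$, to the objects of $\Bb$, and to the disjoint union of two structures of height $0$.

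\begin{lma}\label{lma:step}Let $X$ in $\Qq$ have height $\gamma\neq\infty$, and let $X^+$ be the pushout in $\Str$ of $X\leftarrow H_\gamma\hookrightarrow H_{\gamma+1}$. Then $X^+$ belongs to $\Qq$ and has height $\gamma+1$. Moreover, each homomorphism from $X$ to an object of $\Qq$ of height greater than $\gamma$ extends uniquely to $X^+$.\end{lma}

\begin{proof}The structure $X^+$ consists of the induced substructure $X$ and a new block $G_\gamma$. No point of $X$ is related to a point of the new block by $\rho$ or $\approx$, in either direction, and no point $y$ of the new block satisfies $y\prec z$ for any $z$.

Let $f:H_\delta\to X^+$ be a homomorphism. As $f$ preserves $\approx$, each block goes either into $X$ or into the new block. If all go into $X$, then $\delta\leq\gamma$ and $f$ is the unique homomorphism $H_\delta\to X$.

Suppose instead that some block $G_\beta$ goes into the new block. Then $\beta\geq\gamma$ by (\ref{eq:sequence}). As $f$ preserves $\prec$, only a last block of $H_\delta$ can go there. Hence $\delta=\beta+1$ and $f$ maps $H_\beta$ into $X$, so that $\beta\leq\gamma$. Thus $\delta=\gamma+1$, the restriction of $f$ to $H_\gamma$ is the unique homomorphism to $X$, and its restriction to $G_\gamma$ is the identity by (\ref{eq:sequence}). So $f$ is the canonical map $H_{\gamma+1}\to X^+$. This proves the first assertion.

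If $Z$ in $\Qq$ has height greater than $\gamma$, the only homomorphism $H_\gamma\to Z$ extends uniquely to $H_{\gamma+1}$. The second assertion follows from the universal property of the pushout.\end{proof}

Call an ordinal even or odd according to the parity of its finite part, and define full subcategories of $\Qq$ by
$$\Ll_1=\{X\mid h(X)\text{ is $0$, odd or $\infty$}\},\qquad\Ll_2=\{X\mid h(X)\text{ is even or $\infty$}\}.$$
Both contain $0$, the objects of $\Bb$, and all $Y_\alpha$. Moreover $H_1=0^+$ belongs to $\Ll_1$.

\begin{prp}\label{prp:obstruction}\leavevmode
\begin{itemize}
\item[(a)]$\Ll_1$ and $\Ll_2$ are reflective in $\Str$, hence complete and cocomplete.
\item[(b)]No object of $\Ll_1\cap\Ll_2$ both receives a homomorphism from $H_1$ and admits a homomorphism to every $Y_\alpha$.
\end{itemize}\end{prp}

\begin{proof}(a) Let $X$ be in $\Qq$ but not in $\Ll_i$. Then $h(X)\neq\infty$, and $X^+$ is in $\Ll_i$ by Lemma \ref{lma:step}. If $X$ maps to an object $Z$ of $\Ll_i$, then $h(Z)\geq h(X)$ and $h(Z)\neq h(X)$. By the same lemma, $X\to X^+$ is a reflection into $\Ll_i$.

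(b) Such an object $X$ has height $0$ or $\infty$, and $h(X)\geq1$, so $h(X)=\infty$. For each $\gamma$, the composite $H_\gamma\to X\to Y_\gamma$ is injective by Lemma \ref{lma:Y}. Hence $|X|\geq|\gamma|$ for all ordinals $\gamma$, which is impossible.\end{proof}

\begin{rmk}\label{rmk:not-presentable}Theorem \ref{thm:bounded} applies to $(\Qq,\Bb)$, although $\Qq$ is not locally presentable. To see the latter, let $\lambda$ be regular and glue two copies of $H_{\lambda+1}$ along $H_\lambda$. The result $X$ is not in $\Qq$. Compose with the folding map $X\to H_{\lambda+1}\subset Y_{\lambda+1}$ and use Lemma \ref{lma:Y}: a homomorphism $H_\delta\to X$ is the inclusion if $\delta\leq\lambda$, and its image has at least $\lambda$ points if $\delta>\lambda$. So the substructures of $X$ with fewer than $\lambda$ points are in $\Qq$. Hence the right adjoint $\Qq\hookrightarrow\Str$ preserves $\lambda$-filtered colimits for no $\lambda$, whereas right adjoints between locally presentable categories are accessible \cite[1.66]{AR}.\end{rmk}

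\section{Necessity of the weak Vop\v{e}nka principle.}

We keep the assumption and the notation of Section 3 up to the end of the proof of Proposition \ref{prp:EM}.

\subsection{A finite theory}\label{sct:finite}
Let $\Ee=\Ll_1\times\Ll_2$, and let $\Aa$ consist of the objects $(B,0)$ and $(0,B)$ for $B$ in $\Bb$. Then $\Aa\cong\Bb\times\{1,2\}$, and the nerve of $(X_1,X_2)$ is the pair of the $\Bb$-nerves of $X_1$ and $X_2$. So $\Ee$ is a complete and cocomplete category with finite dense generator $\Aa$.

Let $I$ be the category with objects $1,2$ and exactly one morphism from any object to any object. Put $\Theta=\Bb\times I$. This is a finite pretheory, whose models are the pairs $(X_1,X_2)$ equipped with an isomorphism $X_1\cong X_2$. The presheaf represented by $(B,i)$ restricts to the nerve of $(B,B)$, which is an object of $\Ee$. Hence $\Theta$ is a \emph{theory}.

Keeping just one of the two non-identity morphisms of $I$ gives pretheories $\Theta_1,\Theta_2\subset\Theta$, whose models are pairs equipped with a homomorphism $X_1\to X_2$, resp. $X_2\to X_1$. Both have free models. For $\Theta_1$, the free model on $(X_1,X_2)$ is $X_1\to R_2(X_1+X_2)$, where $R_2:\Str\to\Ll_2$ is the reflector; the case of $\Theta_2$ is symmetric. Let $S_1$ and $S_2$ be the associated nervous monads.

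\begin{lma}\label{lma:no-monad}There is no monad $T$ on $\Ee$ which receives monad morphisms from $S_1$ and $S_2$ and for which every $(Y_\alpha,Y_\alpha)$ carries a $T$-algebra structure.\end{lma}

\begin{proof}Suppose there is one, and put $(X_1,X_2)=T(H_1,0)$. This is an algebra for both $S_1$ and $S_2$, so there are homomorphisms $X_1\to X_2$ and $X_2\to X_1$. Hence $h(X_1)=h(X_2)$, and $X_1$ lies in $\Ll_1\cap\Ll_2$. The unit of $T$ gives $H_1\to X_1$. For each $\alpha$, the morphism $(H_1,0)\to(Y_\alpha,Y_\alpha)$ extends to the free $T$-algebra, which gives $X_1\to Y_\alpha$. This contradicts Proposition \ref{prp:obstruction}b.\end{proof}

\begin{prp}\label{prp:counter}On the category with arities $(\Ee,\Aa)$ of Section \ref{sct:finite}:
\begin{itemize}
\item[(a)]the theory $\Theta$ does not have free models, and is not isomorphic to the theory of any nervous monad;
\item[(b)]$S_1$ and $S_2$ have no coproduct, either among nervous monads or among all monads;
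\item[(c)]there is a monad $S$ with $\Theta_S\cong\Theta$ which has no nervous coreflection.
\end{itemize}\end{prp}

\begin{proof}(a) If $\Theta$ had free models, the inclusions $\Theta_i\subset\Theta$ would induce morphisms $S_i\Rightarrow T_\Theta$. Since each $(Y_\alpha,Y_\alpha)$ is a $\Theta$-model, this contradicts Lemma \ref{lma:no-monad}. The theory of a nervous monad has free models, whence the second assertion.

(b) Put $\Theta^\alpha=\Theta[(\bullet,0),\nu(Y_\alpha,0)]$, cf. Section \ref{sct:adjoin}. A model is a pair $X_1\cong X_2$ together with a homomorphism $Y_\alpha\to X_1$ for each point of $X_1$. We may also regard $\Theta^\alpha$ as a pretheory on $(\Qq\times\Qq,\Aa)$, where it has free models by Theorem \ref{thm:bounded}. In any model over $\Qq\times\Qq$, the structures $X_1\cong X_2$ are empty or of infinite height, so the model lies over $\Ee$. The two categories of models therefore coincide, and $\Theta^\alpha$ has free models over $\Ee$.

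We obtain nervous monads $T_\alpha$ on $\Ee$, with morphisms $S_i\Rightarrow T_\alpha$, such that $(Y_\alpha,Y_\alpha)$ carries a $T_\alpha$-algebra structure. A coproduct $T$ of $S_1$ and $S_2$, in either sense, would map to every $T_\alpha$. Each $(Y_\alpha,Y_\alpha)$ would then be a $T$-algebra, contradicting Lemma \ref{lma:no-monad}.

(c) Consider the full subcategory of $\Mod_\Theta$ formed by the models of height $0$ and the terminal model. Its forgetful functor to $\Ee$ has a left adjoint. Indeed, if $X_1$ and $X_2$ have height $0$, the free object on $(X_1,X_2)$ is $(X_1+X_2,X_1+X_2)$. Otherwise $(X_1,X_2)$ maps to no model of height $0$, and the free object is the terminal model. Let $S$ be the induced monad. The free objects on the arities are the representable models, so $\Theta_S\cong\Theta$.

By Proposition \ref{prp:formal}b there are morphisms $S_i\Rightarrow S$. If $T\Rightarrow S$ were a nervous coreflection, they would factor through $T$. Moreover, the morphism $\Theta_T\to\Theta_S\cong\Theta$ would induce a functor $\Mod_\Theta\to\Mod_{\Theta_T}\cong\Ee^T$ over $\Ee$. Each $(Y_\alpha,Y_\alpha)$ would be a $T$-algebra, again contradicting Lemma \ref{lma:no-monad}.\end{proof}

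\subsection{A monad with arities on coloured families}\label{sct:families}
For a set of \emph{colours} $c\subset\{1,2\}$, define $\Ll_c$ as follows: $\Ll_\emptyset=\Qq$, $\Ll_{\{i\}}=\Ll_i$, and $\Ll_{\{1,2\}}$ consists of the terminal structures. Each $\Ll_c$ is reflective in $\Str$, and $c\subset c'$ implies $\Ll_{c'}\subset\Ll_c$.

Let $\Ff$ be the category of set-indexed families $X=(X_s,c_s)_{s\in J}$ with $X_s$ in $\Ll_{c_s}$. A morphism $X\to X'$ is a function $\varphi:J\to J'$ with $c_s\subset c'_{\varphi(s)}$, together with homomorphisms $X_s\to X'_{\varphi(s)}$. The category $\Ff$ is cocomplete. To form a colimit, take first the colimit of the index sets. Over each of its elements, take the union $c$ of the colours and the colimit in $\Str$ of the structures lying over it, and reflect this colimit into $\Ll_c$. In particular, coproducts are disjoint unions of families.

Write $\langle Z,c\rangle$ for a family with one member. Let $\Aa'$ be the finite full subcategory on
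$$\langle0,\emptyset\rangle,\quad\langle0,\{1\}\rangle,\quad\langle0,\{2\}\rangle,\quad\langle B,\emptyset\rangle\ \ (B\in\Bb).$$
The $\Aa'$-nerve of a family lists its indices, the indices of each colour, and the points and related pairs of its members together with their indices. A map of nerves is thus the same as a morphism of families, and $\Aa'$ is dense.

Let $\flat X$ be the family $X$ with all colours erased. Maps from an uncoloured family to $X$ are the same as maps to $\flat X$. Consider the category of pairs $(X,\sigma)$, where $\sigma$ is an endomorphism of $\flat X$ with $\sigma^2=1$; its morphisms are those $f$ in $\Ff$ for which $\flat f$ commutes with $\sigma$. The forgetful functor to $\Ff$ has a left adjoint $F$, which takes $X$ to $X+\flat X$ with $\sigma$ exchanging the two summands. The induced monad is
$$TX=X+\flat X.$$
A map $TX\to X$ satisfying the unit law amounts to an endomorphism $\sigma$ of $\flat X$, and the associative law says that $\sigma^2=1$. So the pairs $(X,\sigma)$ are precisely the $T$-algebras.

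\begin{prp}\label{prp:EM}The monad $T$ has arities $\Aa'$, but $\Ff^T$ does not have pushouts.\end{prp}

\begin{proof}Arities are families with one member, so $\Ff(A,TX)=\Ff(A,X)+\Ff(A,\flat X)$. The second summand is naturally isomorphic to $\Ff(A,X)$ if $A$ is uncoloured, and is empty otherwise. Since $\Ff(A,-)$ takes the canonical cocones to colimit-cocones, so does $\Ff(A,T-)$. Hence $T$ has arities $\Aa'$.

A map of algebras out of $F\langle0,\emptyset\rangle$ is the choice of an index. Consider the span
$$F\langle H_1,\{1\}\rangle\longleftarrow F\langle0,\emptyset\rangle\longrightarrow F\langle0,\{2\}\rangle$$
whose left leg chooses the coloured index and whose right leg chooses the uncoloured one. A cocone with vertex $(X,\sigma)$ consists of an index $s$ with $1\in c_s$ and $2\in c_{\sigma(s)}$, together with a homomorphism $H_1\to X_s$. In any such cocone $X_s\cong X_{\sigma(s)}$, so $X_s$ lies in $\Ll_1\cap\Ll_2$.

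For each $\alpha$, the family $\langle Y_\alpha,\{1\}\rangle+\langle Y_\alpha,\{2\}\rangle$, with $\sigma$ exchanging the two members, is the vertex of a cocone. In a universal cocone, $X_s$ would therefore map to every $Y_\alpha$. This contradicts Proposition \ref{prp:obstruction}b.\end{proof}

We now drop the assumption that WVP fails.

\begin{thm}\label{thm:main}The weak Vop\v{e}nka principle is equivalent to each of the following statements, asserted for all cocomplete categories with arities $(\Ee,\Aa)$:
\begin{itemize}
\item[(i)]every pretheory has free models;
\item[(ii)]$T\mapsto\Theta_T$ is an equivalence between nervous monads and theories;
\item[(iii)]nervous monads are coreflective among all monads on $\Ee$;
\item[(iv)]the category of nervous monads has binary coproducts;
\item[(v)]$\Ee^T$ is cocomplete for every monad $T$ with arities $\Aa$.
\end{itemize}
The equivalences remain true if $\Aa$ is required to be finite. Under the principle, (i)--(iv) hold more generally whenever $\Ee$ is complete or has non-empty colimits.\end{thm}

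\begin{proof}Assume WVP. Then (i)--(iv), in the stated generality, follow from Theorem \ref{thm:wvp} and Corollary \ref{cor:formal}. A monad $T$ with arities is nervous, so $\Ee^T\cong\Mod_{\Theta_T}$, and (v) follows from Theorem \ref{thm:wvp} as well.

If WVP fails, then (i)--(iv) fail by Proposition \ref{prp:counter}, and (v) fails by Proposition \ref{prp:EM}. In both cases the base category is cocomplete and the dense generator is finite.\end{proof}

Wilson \cite[Corollary 1.7]{Wi2} shows that an inaccessible cardinal $\delta$ is a Woodin cardinal if and only if WVP holds in $V_\delta$, with all subsets of $V_\delta$ as classes. For readers who handle size by means of Grothendieck universes, the theorem therefore reads as follows.

\begin{cor}Let $\delta$ be an inaccessible cardinal, and call a set small if it belongs to $V_\delta$. Nervous monads correspond to theories on every cocomplete category with arities if and only if $\delta$ is a Woodin cardinal.\qed\end{cor}

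\end{document}
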